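\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=1.3in, bottom=1.3in, left=1in, right=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The pro-solvable topology on modules over a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $F$ be a free group of finite rank and let $k$ be a finite field. We prove that a finitely presented $kF$-module in which no nontrivial element of $F$ fixes a nonzero vector is separated by its finite quotients on which $F$ acts as a solvable group. In concrete terms, partial linear isomorphisms of a finite vector space with no periodic vector extend, on a larger finite space, to generators of a solvable group. As applications, we give a sufficient condition for a multiple HNN extension of a finite abelian group to be residually finite solvable, and we show that finitely generated malnormal subgroups of free groups are closed in the pro-solvable topology.

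\section{Introduction}

By a theorem of M.~Hall \cite{Hall}, a finitely generated subgroup $H$ of a free group $F$ can be separated from any element outside it in a finite quotient. Much work has gone into finding out what remains true when the quotient must lie in a given pseudovariety $\mathbf V$ of finite groups, that is, into understanding the pro-$\mathbf V$ closure of $H$. This closure is computable for $p$-groups \cite{RZ} and for nilpotent groups \cite{MSW}. For supersolvable groups, Chen and Wu \cite{CW} proved that it is finitely generated, and Marion, Silva and Tracey \cite{MST} proved that denseness is decidable. The motivation for \cite{MST} was the corresponding problem for the pseudovariety $\mathbf S$ of all finite solvable groups.

The difficulty with $\mathbf S$ is that one has to construct solvable groups, of no prescribed length, which satisfy far more equations than they have generators. Few such constructions are available. Huang, Pawliuk, Sabok and Wise \cite{HPSW} treated cyclic subgroups, and found a malnormal subgroup that is not closed in any pro-$p$ topology. Etedadialiabadi and Gao \cite{EG} recently treated certain subgroups of rank two.

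The problem is a special case of one in linear algebra. Let $F$ have finite rank, let $k$ be a finite field and let $M$ be a right $kF$-module. Call a submodule $N$ \emph{open} if $M/N$ is finite and $F$ induces a solvable group on it. Call $M$ \emph{residually solvable} if its open submodules have zero intersection. The kernel $M(H)$ of the augmentation map $k[H\backslash F]\to k$ is a finitely presented module, and it is residually solvable exactly when $H$ is $\mathbf S$-closed (see Section \ref{s:app}). This leads to the following question.

\medskip
\noindent\textbf{Question.} Which finitely presented $kF$-modules are residually solvable?
\medskip

Not all of them are: let $F$ act on $\mathbb F_5^2$ through $\mathrm{SL}_2(5)$. Call a nonzero vector \emph{periodic} if it is fixed by a nontrivial element of $F$. Our main result says that there is no obstruction in the absence of periodic vectors.

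\begin{thm}\label{t:main}
Let $F$ be a free group of finite rank and let $k$ be a finite field. Every finitely presented $kF$-module without periodic vectors is residually solvable.
\end{thm}

We derive this from an extension theorem for partial maps. Let $\varphi_i:A_i\to B_i$ $(1\le i\le d)$ be isomorphisms between subgroups of an abelian group. An element $u\ne0$ is \emph{periodic} if some nonempty reduced word in the $\varphi_i^{\pm1}$ is defined at $u$ and fixes $u$.

\begin{thm}\label{t:ext}
Let $U$ be a finite-dimensional vector space over a finite field, and let $\varphi_1,\dots,\varphi_d$ be linear isomorphisms between subspaces of $U$ with no periodic vector. Then there is a finite-dimensional space $V\supseteq U$ such that the $\varphi_i$ extend to elements of $\GL(V)$ generating a solvable group.
\end{thm}

For example, take any number of $r$-dimensional subspaces of $U$ that meet pairwise in $0$, and choose an ordered basis of each. Then all these bases lie in one orbit of a finite solvable linear group, whatever the linear relations between them. For $r=1$ a Singer cycle does this. Note that Theorem \ref{t:ext} is not a statement about partial permutations: extending the $\varphi_i$ to permutations of a set containing $U$ gives no linear structure on that set.

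We give two applications. The first concerns amalgams. Higman's criterion \cite{Higman} for an amalgam of finite $p$-groups to be residually $p$ has been carried over to HNN extensions and graphs of groups \cite{Chatzidakis,AF,Wilkes}; see \cite{MTV} for abelian vertex groups. These criteria ask for an invariant filtration of the vertex groups. In the following solvable counterpart there need not be any proper nontrivial invariant subgroup.

\begin{cor}\label{c:hnn}
Let $A$ be a finite abelian group, and let $\varphi_i:A_i\to B_i$ $(1\le i\le d)$ be isomorphisms between subgroups of $A$ with no periodic element. Then $A$ embeds in a finite solvable group in which every $\varphi_i$ is induced by conjugation. The group
$$\langle A,t_1,\dots,t_d\mid t_i^{-1}at_i=\varphi_i(a)\ \ (a\in A_i,\ 1\le i\le d)\rangle$$
is residually finite solvable.
\end{cor}

The second application is the case $M=M(H)$ of Theorem \ref{t:main}.

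\begin{cor}\label{c:mal}
Every finitely generated malnormal subgroup of a free group is $\mathbf S$-closed.
\end{cor}

Our results do not cover modules with periodic vectors. In particular, they do not decide $\mathbf S$-denseness for arbitrary finitely generated subgroups.

The proof of Theorem \ref{t:ext} is an induction on the largest dimension of the $A_i$. One nonzero invariant linear functional would lower this dimension, but we have no direct way to produce one. Instead we construct a functional that fails to be invariant on a sparse set of edges of a covering graph. A probabilistic argument then arranges that, at every such edge, the functional vanishes on one of the two sides. This is enough for the induction.

The paper is organized as follows. Section \ref{s:p} restates the problem in terms of vector spaces attached to graphs. Section \ref{s:tree} contains the probabilistic argument, and Section \ref{s:red} contains some reduction lemmas. The almost invariant functional is constructed in Section \ref{s:tech}. Theorems \ref{t:main} and \ref{t:ext} are proved in Section \ref{s:proof}, and the corollaries in Section \ref{s:app}.

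\section{Preliminaries}\label{s:p}

All fields are finite. Graphs are finite, apart from universal covers, and may have loops and multiple edges. An edge $e$ has an initial vertex $e^-$ and a terminal vertex $e^+$. Paths may cross edges in either direction, and a path is \emph{reduced} if it never immediately backtracks.

Let $X$ be a graph and $Z$ a finite nonempty set. Suppose that each edge $e$ is given a permutation $g_e$ of $Z$, and that these permutations generate a solvable group. Let $X\times Z$ be the graph with vertices $(x,z)$ and with an edge $(e,z)$ from $(e^-,z)$ to $(e^+,zg_e)$. We call it a \emph{solvable cover} of $X$; it need not be connected. We use three facts.
\begin{enumerate}[(C1)]
\item A solvable cover of a solvable cover is a solvable cover, since its permutations lie in a wreath product of solvable groups.
\item A solvable cover of a subgraph extends to a solvable cover of the whole graph: give the other edges the identity permutation.
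\item Every graph has solvable covers of arbitrarily large girth, since the free group on its edges is residually a finite $2$-group.
\end{enumerate}

\begin{defn}
A \emph{system} $\U$ on $X$ over a field $k$ consists of finite-dimensional $k$-spaces $U_x$ and $U_e$, one for each vertex and each edge, and injective linear maps $j_e^\pm:U_e\to U_{e^\pm}$. Its \emph{width} is the largest dimension of a space $U_e$.
\end{defn}

Systems are a special case of the sheaves on graphs used by Friedman \cite{Friedman}. For $a\in U_e$, we say that $j_e^-(a)$ \emph{travels} along $e$ to $j_e^+(a)$, and that $j_e^+(a)$ travels back to $j_e^-(a)$. Travelling along a path is defined by composition. For $R\ge1$, the system is \emph{$R$-aperiodic} if no nonzero vector travels along a reduced path of length $R$. It is \emph{aperiodic} if this holds for some $R$. A system can be restricted to a subgraph, pulled back to a cover, or tensored with an extension of $k$. Each operation preserves $R$-aperiodicity. We keep the name $\U$ for a pullback.

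For a system on a tree $T$, let $M(T)$ be the quotient of $\bigoplus_xU_x$ by the relations $j_e^-(a)=j_e^+(a)$. This is an iterated amalgam of vector spaces. So $M(T')$ embeds in $M(T)$ for every subtree $T'$, and we regard all the spaces $U_x$ and $U_e$ as subspaces of $M(T)$. If an edge $e$ separates the subtrees $T'$ and $T''$, then
\begin{equation}\label{e:sep}
M(T')\cap M(T'')\subseteq U_e.
\end{equation}
Hence $U_x\cap U_y$ consists of the vectors that travel along the reduced path from $x$ to $y$.

\begin{defn}
Let $W$ be a finite-dimensional space and let $P\le\GL(W)$. A \emph{frame twisted by $P$} is a family of linear maps $c_x:U_x\to W$ such that each edge $e$ admits $g_e\in P$ with
$$c_{e^-}\,j_e^-=g_e\,c_{e^+}\,j_e^+.$$
It is \emph{faithful} if every $c_x$ is injective. If $P=1$, we simply call it a \emph{frame} and write $c_e=c_{e^\pm}j_e^\pm$. A frame with $W=k$ is a \emph{functional}.
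\end{defn}

A frame twisted by a solvable group $P$ can be \emph{untwisted}: the maps $c_{(x,h)}=hc_x$ form a frame on the solvable cover $X\times P$. Conversely, let $c$ be a frame on a solvable cover $X\times Z$. Then the maps $u\mapsto(c_{(x,z)}(u))_{z\in Z}$ form a frame on $X$ with values in $W^Z$, twisted by a solvable group of permutations of the coordinates.

Call $u\in U_x$ \emph{visible} if some frame on some solvable cover is nonzero on some copy of $u$. If $u$ travels to $u'$, then $u$ is visible if and only if $u'$ is.

\begin{lemma}\label{l:equiv}
The following conditions on a system are equivalent:
\begin{enumerate}[\upshape(i)]
\item it has a faithful frame on some solvable cover;
\item every nonzero vector of every vertex space is visible;
\item it has a faithful frame twisted by a solvable group.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by untwisting. Under (ii), each of the finitely many nonzero vectors has nonzero image in some frame on $X$ twisted by a solvable group. The direct sum of these twisted frames gives (iii).
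\end{proof}

A system satisfying these conditions is called \emph{solvable}. By (C1), a system is solvable if its pullback to a solvable cover is solvable. It is also solvable if it becomes so after an extension of scalars, since a frame over the larger field restricts to a frame over $k$. We shall prove the following.

\begin{theorem}\label{t:sys}
Every aperiodic system over a finite field is solvable.
\end{theorem}

\section{Random subsets of a binary tree}\label{s:tree}

Throughout the paper, $\delta=10^{-4}$. Let $I_h=\{0,1\}^h$ be the set of leaves of the binary tree of height $h$, and let $G_h$ be the automorphism group of this rooted tree. It is a $2$-group. Two subsets $A,B\subseteq I_h$ are \emph{compatible} if $A\pi\cap B=\emptyset$ for some $\pi\in G_h$. This relation is symmetric, and it is preserved when $A$ or $B$ is made smaller.

The next result is a tree version of the theorem on compatible random sequences, due to G\'acs \cite{Gacs}. The idea of following the probability that a given block is compatible with a random one is taken from Basu and Sly \cite{BS}.

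\begin{proposition}\label{p:tree}
Let $A$ and $B$ be independent random subsets of $I_h$, each containing every leaf independently with probability at most $\delta$. Then the probability that $A$ and $B$ are compatible tends to $1$ as $h\to\infty$.
\end{proposition}

\begin{proof}
We may assume that each leaf is chosen with probability exactly $\delta$. For fixed $A$, let $q(A)$ be the probability that the random set $B$ is incompatible with $A$. Then $q(A)<1$, since $B$ may be empty. Put
$$o(A)=\frac{q(A)}{1-q(A)},\qquad \Phi_h=\E\,o(A)^2.$$
As $\E\,q(A)\le\Phi_h^{1/2}$, it suffices to prove that $\Phi_h\to0$. We have $\Phi_0=\delta^3/(1-\delta)^2<2\cdot10^{-12}$.

A subset of $I_{h+1}$ is a pair $(A_1,A_2)$ of subsets of $I_h$. It is compatible with $(B_1,B_2)$ if and only if the $A_i$ can be matched bijectively with the $B_j$ so that matched sets are compatible. Fix $A_1,A_2$. Write $q_i=q(A_i)$ and $o_i=o(A_i)$, and write $q,o$ for the values at $(A_1,A_2)$. Let $y$ be the probability that a random subset of $I_h$ is incompatible with both $A_1$ and $A_2$. We claim that
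\begin{equation}\label{e:odds}
o^2\le\tfrac13(o_1^2+o_2^2)+49y^2+201^2o_1^2o_2^2.
\end{equation}

By symmetry assume that $q_1\ge q_2$, so that $y\le q_2\le q_1$. If there is no matching, then one of the four sets $A_i,B_j$ is incompatible with both sets on the other side. Hence
$$q\le q_1^2+q_2^2+2y.$$
Let $s\le1-q_1$ be the probability that a random subset is compatible with both $A_1$ and $A_2$. Inclusion and exclusion over the two matchings gives
$$1-q=2(1-q_1)(1-q_2)-s^2\ge(1-q_1)(1+q_1-2q_2)\ge(1-q_1)(1-q_2).$$

If $q_2>1/100$, then $o_1,o_2>1/100$, and so $o\le o_1+o_2+o_1o_2\le201\,o_1o_2$. If $q_2\le1/100$, then $1+q_1-2q_2\ge0.98(1+q_1)$, and so
$$0.98\,o\le\frac{q_1^2}{(1-q_1)(1+q_1)}+\frac{q_2^2}{1-q_1}+2y(1+o_1)\le\frac{o_1}{2}+\frac{o_1}{100}+\frac{2o_1}{100}+2y.$$
Thus $o\le0.55\,o_1+2.1\,y$. Since $(a+b)^2\le1.1a^2+11b^2$, we get $o^2\le\frac13o_1^2+49y^2$. This proves (\ref{e:odds}) in both cases.

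Now let $A_1,A_2$ be random. Exchanging the order of averaging gives $\E\,y=\E\,q(B)^2\le\Phi_h$. Also $\E\,y^4\le\E\,q_1^2q_2^2\le\Phi_h^2$. By H\"older's inequality,
$$\E\,y^2\le(\E\,y)^{2/3}(\E\,y^4)^{1/3}\le\Phi_h^{4/3}.$$
So (\ref{e:odds}) yields $\Phi_{h+1}\le\frac23\Phi_h+49\Phi_h^{4/3}+201^2\Phi_h^2$. When $\Phi_h<2\cdot10^{-12}$, this is at most $\frac34\Phi_h$. The result follows by induction.
\end{proof}

We use the proposition in the following form. Nothing is assumed about the size of $Z$.

\begin{lemma}\label{l:glue}
Let $e$ be an edge of a graph $X$ with $e^-\ne e^+$, and let $X_0$ be obtained by deleting $e$. Let $X_0\times Z$ be a solvable cover in which at most $\delta|Z|$ lifts of $e^-$, and at most $\delta|Z|$ lifts of $e^+$, are marked. Then there exist a solvable cover $Y$ of $X$ and, writing $Y_0\subseteq Y$ for the preimage of $X_0$, a graph map $\rho:Y_0\to X_0\times Z$ over $X_0$ such that:
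\begin{enumerate}[\upshape(i)]
\item no lift of $e$ has both of its ends mapped to marked vertices;
\item some lift of $e$ has neither of its ends mapped to a marked vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the solvable group generated by the permutations $g_{e'}$ defining $X_0\times Z$. Let $D^\pm$ be the set of $z\in Z$ for which $(e^\pm,z)$ is marked. Choose independent uniformly distributed elements $z_{i,\epsilon}\in Z$, for $i\in I_h$ and $\epsilon\in\{0,1\}$. For $p\in P$ put
$$D^\pm_{p,\epsilon}=\{i\in I_h:\ z_{i,\epsilon}\,p\in D^\pm\}.$$
The sets $D^-_{p,\epsilon}$ and $D^+_{p,1-\epsilon}$ satisfy the hypotheses of Proposition \ref{p:tree}. So the probability that all $2|P|$ such pairs are compatible tends to $1$ as $h\to\infty$.

Let $Z'=P\times I_h\times\{0,1\}$. The sum of the sizes of all the sets $D^\pm_{p,\epsilon}$ has expectation at most $2\delta|Z'|$. By Markov's inequality, it is less than $|Z'|$ with probability at least $1-2\delta$. For large $h$ we can therefore fix the $z_{i,\epsilon}$ so that both events occur.

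Choose $\pi_{p,\epsilon}\in G_h$ with $D^-_{p,\epsilon}\pi_{p,\epsilon}\cap D^+_{p,1-\epsilon}=\emptyset$. Let the edges $e'\ne e$, and the edge $e$, act on $Z'$ respectively by
$$(p,i,\epsilon)\mapsto(pg_{e'},i,\epsilon)\qquad\text{and}\qquad(p,i,\epsilon)\mapsto(p,i\pi_{p,\epsilon},1-\epsilon).$$
These permutations lie in the solvable group $G_{h+1}\wr P$. Put $Y=X\times Z'$ and $\rho(x,p,i,\epsilon)=(x,z_{i,\epsilon}\,p)$. The choice of the $\pi_{p,\epsilon}$ gives (i). The edge $e$ has $|Z'|$ lifts, and fewer than $|Z'|$ of their ends map to marked vertices. This gives (ii).
\end{proof}

\section{Reduction lemmas}\label{s:red}

The first three lemmas give ways of proving that a system is solvable.

\begin{lemma}\label{l:singer}
Let $X_0$ be a subgraph of $X$ containing every vertex. Suppose that the restriction of $\U$ to $X_0$ is solvable, and that $\dim U_e\le1$ for every edge $e$ outside $X_0$. Then $\U$ is solvable.
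\end{lemma}

\begin{proof}
By (C2) we may pass to a solvable cover, and so assume that the restriction to $X_0$ has a faithful frame $c$ with values in some $W\ne0$. Identify $W$ with a field extension of $k$. For $e$ outside $X_0$, the injective maps $c_{e^\pm}j_e^\pm$ differ by multiplication by a nonzero element of this field. So $c$ is a faithful frame on $X$ twisted by a cyclic group.
\end{proof}

If $f$ is a functional on $\U$, the spaces $\ker f_x$ and $\ker f_e$ form a system $\ker f$. It is aperiodic if $\U$ is.

\begin{lemma}\label{l:ker}
If $\ker f$ is solvable, then so is $\U$.
\end{lemma}

\begin{proof}
After passing to a solvable cover, we may assume that $\ker f$ has a faithful frame $c$ with values in $W$. Extend each $c_x$ linearly to $U_x$. The map $(c_x,f_x):U_x\to W\oplus k$ is injective. For each edge $e$, the map $c_{e^-}j_e^--c_{e^+}j_e^+$ vanishes on $\ker f_e$, so it has the form $a\mapsto f_e(a)w_e$ with $w_e\in W$. Hence $(c,f)$ is a frame twisted by the abelian group of maps $(v,t)\mapsto(v+tw,t)$, $w\in W$.
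\end{proof}

\begin{lemma}\label{l:forest}
Suppose that all aperiodic systems of width less than $n$ are solvable. Let $\U$ be an aperiodic system in which the edges with $\dim U_e\ge n$ form a forest. Then $\U$ is solvable.
\end{lemma}

\begin{proof}
Contract each tree $T$ of the forest to a vertex with space $M(T)$, and keep the other edges. The new system has width less than $n$. A reduced path in the new graph becomes a reduced path in $X$ when reduced paths in the trees are inserted between its edges. By (\ref{e:sep}), a nonzero vector travelling along the first path gives one travelling along the second. So the new system is aperiodic, and hence has a faithful frame twisted by a solvable group. Restricting this frame to the spaces $U_x\subseteq M(T)$ gives one for $\U$.
\end{proof}

We next show that vectors at distant vertices can be killed independently of each other.

\begin{lemma}\label{l:indep}
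Consider an $R$-aperiodic system on a tree $T$, and subtrees $T_1,\dots,T_m$ at pairwise distance at least $2R$. Then the sum of the subspaces $M(T_i)$ of $M(T)$ is direct.
\end{lemma}

\begin{proof}
Suppose not. Discarding some subtrees, we get $v_1+\dots+v_m=0$ with $0\ne v_i\in M(T_i)$ and $m\ge2$. Root $T$ at a vertex of $T_1$, and let $x_i$ be the vertex of $T_i$ nearest to the root. Choose $i$ so that the depth $D$ of $x_i$ is maximal. Then $D\ge2R$. Let $y$ be the ancestor of $x_i$ of depth $D-R+1$.

Suppose that some $T_j$ with $j\ne i$ contains $y$ or a descendant of $y$. Then either $T_j$ contains $y$, or $x_j$ is a descendant of $y$ of depth at most $D$. In both cases $T_j$ is within distance $2R-2$ of $x_i$, which is impossible. So each of the last $R$ edges on the path from the root to $x_i$ separates $T_i$ from all the other $T_j$. By (\ref{e:sep}), the vector $v_i$ lies in the spaces of these $R$ edges. This contradicts $R$-aperiodicity.
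\end{proof}

\begin{lemma}\label{l:quot}
Let $\U$ be an $R$-aperiodic system on $X$. Let $\Sigma$ be a set of vertices such that every nonempty reduced path with both ends in $\Sigma$ has length at least $4R$. For each $s\in\Sigma$ let $B_s\le U_s$. Let $N_x\subseteq U_x$ consist of $0$ and the vectors that travel, along a possibly empty path, to an element of some $B_s$. Let $N_e=(j_e^-)^{-1}(N_{e^-})$. Then:
\begin{enumerate}[\upshape(i)]
\item the $N_x$ are subspaces, $N_s=B_s$ for $s\in\Sigma$, and the spaces $U_x/N_x$ and $U_e/N_e$ form a system $\overline\U$;
\item $\overline\U$ is aperiodic;
\item a functional on $\U$ that vanishes on every $B_s$ induces a functional on $\overline\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is connected. Pull everything back to its universal cover $T$. The lifts of the vertices in $\Sigma$, which we call sites, are at pairwise distance at least $4R$. Let $B\le M(T)$ be the sum of the spaces $B_s$ over all sites.

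A vertex $x$ of $T$ is at distance less than $2R$ from at most one site. If there is such a site $s$, let $T_x$ be the segment from $x$ to $s$, and put $B(x)=B_s$. Otherwise put $T_x=\{x\}$ and $B(x)=0$. The sites outside $T_x$ are at distance at least $2R$ from it.

Apply Lemma \ref{l:indep} to $T_x$ and finitely many of the other sites. This gives $U_x\cap B=U_x\cap B(x)$. It follows that $N_x=U_x\cap B$ and $N_e=U_e\cap B$, and that $N_s=B_s$. The quotient spaces are thus subspaces of $M(T)/B$, and (i) follows.

Suppose that the class of $u\in U_x$ travels in $\overline\U$ along a reduced path of length $6R$, to the class of $v\in U_y$. Then $u-v\in B$, and $T_x$ and $T_y$ are at distance at least $2R$. Lemma \ref{l:indep}, applied to $T_x$, $T_y$ and finitely many other sites, gives $u\in B(x)$. So the class of $u$ is zero, which proves (ii). Part (iii) holds because the value of a functional on a vector does not change as the vector travels.
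\end{proof}

\section{A technical lemma}\label{s:tech}

In this section, $\U$ is an $R$-aperiodic system of width at most $n$, where $n\ge1$, on a graph $X$ of girth greater than $4R+2$. We fix an edge $e$, let $X_0$ be obtained by deleting it, and put $A^\pm=j_e^\pm(U_e)$.

Let $S^\pm$ be the union of the paths in $X_0$ of length at most $R$ that start at $e^\pm$. By the assumption on the girth, $S^-$ and $S^+$ are disjoint trees, and no other edge of $X_0$ has both ends in $S^-\cup S^+$. An edge of a cover of $X_0$ is \emph{inner} if it lies over $S^-\cup S^+$, and \emph{outer} otherwise. The inner edges form a forest.

A \emph{site} is a lift $s$ of $e^-$ or $e^+$. We write $A_s\le U_s$ for the corresponding copy of $A^-$ or $A^+$.

\begin{lemma}\label{l:tech}
Suppose that the restriction of $\U$ to $X_0$ is solvable. After a finite extension of scalars, there exist a solvable cover $X_0\times Z$ and a functional $f$ on it such that:
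\begin{enumerate}[\upshape(i)]
\item $f_{e'}\ne0$ for every outer edge $e'$ with $\dim U_{e'}=n$;
\item $f_s(A_s)\ne0$ for at most $\delta|Z|$ sites $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a faithful frame on a solvable cover of $X_0$, with values in a space $W'$. The images of the edge spaces are finitely many subspaces of $W'$, each of dimension at most $n$. Over a large enough extension $K$ of $k$, some linear map $K\otimes W'\to K^n$ is injective on all of them, because it need only avoid the zeros of finitely many nonzero polynomials. Fix such a $K$, with $|K|$ greater than the number of edges of $X$. Extend scalars to $K$ and put $W=K^n$.

Call a frame $c$ with values in $W$, on a solvable cover of $X_0$, \emph{admissible} if $c_{e'}$ is injective for every outer edge $e'$. We have just found an admissible frame. Let $r(c)$ be the average of $\dim c_s(A_s)$ over all sites. We claim that every admissible frame $c$ gives rise to an admissible frame $c''$, on a further solvable cover, with
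\begin{equation}\label{e:contract}
r(c'')\le\Bigl(1-\frac1{n|W|}\Bigr)r(c).
\end{equation}
Granting this, we find an admissible frame $c$, on some $X_0\times Z$, with $r(c)\le\delta/2$. At most $\delta|Z|$ of the $2|Z|$ sites then have $c_s(A_s)\ne0$. Let $f$ be the composite of $c$ with any nonzero linear form on $W$. Then (ii) holds. So does (i), since $c_{e'}$ is onto $W$ for the edges in question.

It remains to prove the claim. The proportion of sites with $c_s(A_s)\ne0$ is at least $r(c)/n$. So there is a nonzero $w\in W$ that lies in $c_s(A_s)$ for a proportion at least $r(c)/(n|W|)$ of all sites. Call these sites \emph{selected}. Fix a linear form $\lambda$ on $W$ with $\lambda(w)=1$, and put
$$P_w=\{g\in\GL(W):\ gv-v\in Kw\text{ for all }v\in W\}.$$
This group is solvable, because the kernel of its action on $Kw$ is abelian.

Let $s$ be a selected site, and let $S$ be the lift of $S^-$ or $S^+$ containing it. The frame $c$ induces a linear map $M(S)\to W$, also written $c$. An outer edge $e'$ meeting $S$ does so in one vertex, at distance $R$ from $s$. So we may view $U_{e'}$ as a subspace of $M(S)$, and $U_{e'}\cap A_s=0$ by aperiodicity. As $c_{e'}$ is injective, there is at most one vector $b_{e'}\in U_{e'}$ with $c(b_{e'})=w$. If it exists, it is not in $A_s$.

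Consider the linear forms $\zeta$ on $M(S)$ that agree with $\lambda\circ c$ on $A_s$. Each equation $\zeta(b_{e'})=1$ holds for a proportion $1/|K|$ of them, and there are fewer than $|K|$ such equations. We can therefore choose $\zeta$ so that $\zeta(b_{e'})\ne1$ whenever $b_{e'}$ exists. For the vertices $x$ of $S$, define
$$c'_x(u)=c_x(u)-\zeta(u)w.$$
Do this for every selected site, and put $c'_x=c_x$ at all the remaining vertices.

We check that $c'$ is a frame twisted by $P_w$. Only an outer edge $e'$ meeting one of the modified trees $S$ needs attention. Its other end has not been modified. As $c_{e'}$ is injective, there is a linear form $\mu$ on $W$ such that $\mu\circ c_{e'}$ is the restriction of $\zeta$ to $U_{e'}$. If $b_{e'}$ exists, then $\mu(w)=\zeta(b_{e'})\ne1$. If not, then $w\notin c_{e'}(U_{e'})$ and we can take $\mu(w)=0$. In either case, the map $g:v\mapsto v-\mu(v)w$ is invertible and so lies in $P_w$. The two maps $U_{e'}\to W$ induced by $c'$ are $c_{e'}$ and $gc_{e'}$, as required. Both are injective.

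Let $c''$ be obtained by untwisting $c'$. It is admissible. At a selected site, $c'_s(A_s)$ is the image of $c_s(A_s)$ under the projection $v\mapsto v-\lambda(v)w$. The kernel $Kw$ of this projection is contained in $c_s(A_s)$, so the dimension drops by one. At the other sites it is unchanged. Untwisting does not alter these dimensions, and every site has the same number of lifts. This proves (\ref{e:contract}).
\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:sys}]
We use induction on the width, for all finite fields at once. A system on a graph with no edges is solvable. So Lemma \ref{l:singer} deals with width at most $1$. Let $n\ge2$, and assume the theorem for systems of width less than $n$.

Fix $R$. By (C3), it suffices to treat $R$-aperiodic systems $\U$ of width at most $n$ on graphs $X$ of girth greater than $4R+2$. For these we use a second induction, on the number of edges of $X$. Choose an edge $e$, and adopt the notation of Section \ref{s:tech}. By the second induction, the restriction of $\U$ to $X_0$ is solvable. Extend scalars and choose $Z$ and $f$ as in Lemma \ref{l:tech}. It suffices to prove that the extended system, still called $\U$, is solvable.

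Let $u$ be a nonzero vector in a vertex space. By Lemma \ref{l:equiv}, we must show that $u$ is visible. We may replace $u$ by any vector to which it travels. So we may assume that one of the following holds:
\begin{enumerate}[(a)]
\item $u=j_e^-(a)$ for some nonzero $a\in U_e$;
\item $u$ does not travel in $X_0$ to any vector of $A^-$ or $A^+$.
\end{enumerate}

Mark the sites $s$ of $X_0\times Z$ with $f_s(A_s)\ne0$. Let $Y$, $Y_0$ and $\rho$ be given by Lemma \ref{l:glue}. Pull $f$ back along $\rho$ to a functional on $Y_0$, again written $f$. It still has property (i) of Lemma \ref{l:tech}.

At each lift $\tilde e$ of $e$, the two ends give two linear forms $f_{\tilde e^\pm}j_e^\pm$ on $U_e$. At most one of them is nonzero. If one is nonzero, let $B_{\tilde e}$ be its kernel. If both are zero, let $B_{\tilde e}$ be a hyperplane not containing $a$ in case (a), and let $B_{\tilde e}=U_e$ in case (b). In every case, $B_{\tilde e}$ has codimension at most $1$ in $U_e$, and both forms vanish on it.

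Let $\Sigma$ be the set of sites of $Y_0$. Each site $s$ is an end $\tilde e^\pm$ of exactly one lift $\tilde e$, and we put $B_s=j_e^\pm(B_{\tilde e})$. A nonempty reduced path in $Y_0$ between sites projects to a reduced path in $X_0$ with ends in $\{e^-,e^+\}$. By the assumption on the girth, it has length at least $4R$. So Lemma \ref{l:quot} gives an aperiodic quotient system $\overline\U$ on $Y_0$, and $f$ induces a functional $\bar f$ on it.

The system $\ker\bar f$ is aperiodic. Its space at an outer edge $e'$ has dimension less than $n$, because either $\dim U_{e'}<n$ or $\bar f_{e'}\ne0$. The inner edges form a forest. So $\ker\bar f$ is solvable, by Lemma \ref{l:forest} and the first induction. By Lemma \ref{l:ker}, the system $\overline\U$ on $Y_0$ is solvable.

By Lemma \ref{l:quot}(i), the space of $\overline\U$ at a site $s$ is $U_s/B_s$. We can therefore extend $\overline\U$ to a system on $Y$ by attaching the space $U_e/B_{\tilde e}$ to each $\tilde e$. These new edge spaces have dimension at most $1$. By Lemma \ref{l:singer}, the extended system is solvable. Take a faithful frame for it on a solvable cover of $Y$, and compose with the quotient maps. This gives a frame for $\U$ on a solvable cover of $X$.

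It remains to see that some copy of $u$ in $Y$ has nonzero image in $\overline\U$. In case (a), take the copy at the initial vertex of a lift of $e$ at which both forms are zero. Such a lift exists by Lemma \ref{l:glue}(ii). In case (b), every copy has nonzero image, by the definition of the spaces $N_x$ in Lemma \ref{l:quot}. So $u$ is visible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}]
Let $X$ have one vertex, with space $U$, and $d$ loops. Give the $i$th loop the domain $A_i$ of $\varphi_i$ as its space, with $j^-$ the inclusion and $j^+=\varphi_i$. A nonzero vector travelling along a reduced path of length $|U|$ would take some value twice, and that value would be periodic. So the system is aperiodic.

By Theorem \ref{t:sys}, there exist an injective linear map $c:U\to V$ and elements $g_1,\dots,g_d$ of a solvable subgroup of $\GL(V)$ with $c=g_i\,c\,\varphi_i$ on $A_i$. If we identify $U$ with $c(U)$, then $g_i^{-1}$ extends $\varphi_i$.
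\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $t_1,\dots,t_d$ be a basis of $F$. Let $M$ be a finitely presented module without periodic vectors, with generators $m_1,\dots,m_r$, and let $0\ne m\in M$. Let $U$ be the span of the vectors $m_jw$, where $w\in F$ has length at most $\ell$. Take $\ell$ so large that $m\in U$ and that the defining relations of $M$ involve only words of length at most $\ell$.

Let $\varphi_i$ be the map $u\mapsto ut_i$, with domain $\{u\in U:ut_i\in U\}$. These maps have no periodic vector. Let $V\supseteq U$ be given by Theorem \ref{t:ext}, and let $t_i$ act on $V$ as the extension of $\varphi_i$.

By induction on the length of $w$, the vector $m_jw$ is the same in $V$ as in $M$ for all $w$ of length at most $\ell$. So the $m_j$ satisfy the defining relations of $M$ in $V$, and the inclusion $U\to V$ extends to a module homomorphism $M\to V$. Its kernel is open and does not contain $m$.
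\end{proof}

\section{Applications}\label{s:app}

\begin{proof}[Proof of Corollary \ref{c:hnn}]
We first embed $A$ in a finite abelian group $W$ so that the $\varphi_i$ extend to automorphisms generating a solvable group $P$. The Sylow subgroups can be treated separately, so assume that $A$ has exponent $p^m>1$. Write $A[p]$ for the subgroup of elements killed by $p$.

Apply Theorem \ref{t:ext} to the restrictions of the $\varphi_i$ to $A[p]$. We get an $\mathbb F_p$-space $V\supseteq A[p]$ and extensions $g_i\in\GL(V)$ generating a solvable group. Identify $V$ with $W[p]$, where $W=(\mathbb Z/p^m\mathbb Z)^{\dim V}$. Since $W$ is an injective $\mathbb Z/p^m\mathbb Z$-module, the inclusion $A[p]\to W$ extends to $A$. The extension is injective, because it is injective on $A[p]$. So we may regard $A$ as a subgroup of $W$.

The maps $\varphi_i$ and $g_i$ agree on $A_i\cap V$, and so define a homomorphism $A_i+V\to W$. This extends to an endomorphism of $W$. The endomorphism is injective on $W[p]$, and hence is an automorphism. The kernel of $\mathrm{Aut}(W)\to\GL(V)$ is a $p$-group. So these automorphisms generate a solvable group $P$, as required.

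The finite solvable group $W\rtimes P$ contains $A$, and conjugation in it induces every $\varphi_i$. We obtain a homomorphism from the HNN extension to $W\rtimes P$ that is injective on $A$. Its kernel has finite index and acts freely on the Bass--Serre tree, so it is a free group of finite rank \cite{Serre}. Such a group has characteristic subgroups of $2$-power index with trivial intersection. These are normal in the HNN extension, with finite solvable quotients.
\end{proof}

Now let $H$ be a finitely generated subgroup of a free group $F$ of finite rank. Then $M(H)\cong I_F/I_HkF$, where $I_F$ and $I_H$ are the augmentation ideals. This module is finitely presented, because $I_F$ is free of finite rank and $I_HkF$ is finitely generated.

\begin{lemma}\label{l:MH}
The subgroup $H$ is $\mathbf S$-closed if and only if $M(H)$ is residually solvable.
\end{lemma}

\begin{proof}
Suppose that $H$ is closed. Any finitely many cosets of $H$ have distinct images in $L\backslash F$ for some $\mathbf S$-open subgroup $L\supseteq H$. So the maps $M(H)\to k[L\backslash F]$ separate the elements of $M(H)$, and their kernels are open.

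Conversely, suppose that $M(H)$ is residually solvable, and let $w\in F\setminus H$. Choose an open submodule $N$ that does not contain the difference $Hw-H$ of the two cosets. The elements of $k[H\backslash F]/N$ of augmentation $1$ form a finite affine space. The group $F$ acts on it by affine maps whose linear parts form a solvable group, and therefore through a finite solvable quotient. The class of the coset $H$ is fixed by $H$ but not by $w$. So $w$ is not in the closure of $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mal}]
Let $H$ be a finitely generated malnormal subgroup of a free group $F$, and let $w\notin H$. After retracting onto a free factor that contains $H$ and $w$, we may assume that $F$ has finite rank.

Suppose that $g\ne1$ fixes a nonzero element of $M(H)$. The support of this element is a finite set of at least two cosets, and it is permuted by $g$. A positive power of $g$ then fixes two distinct cosets of $H$, which contradicts malnormality. So $M(H)$ has no periodic vector. By Theorem \ref{t:main} and Lemma \ref{l:MH}, $w$ is not in the closure of $H$.
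\end{proof}

For an arbitrary finitely generated subgroup $H$ of a free group of finite rank, the least malnormal subgroup containing $H$ is finitely generated and computable \cite{MVW}. By Corollary \ref{c:mal}, it contains the $\mathbf S$-closure of $H$.

Aperiodicity is essential to our argument in Lemmas \ref{l:quot} and \ref{l:tech}. We do not know whether a finitely presented module must be residually solvable as soon as the stabilizer in $F$ of each of its finite subspaces induces a solvable group on that subspace. This condition is clearly necessary.

\begin{thebibliography}{99}

\bibitem{AF} M. Aschenbrenner and S. Friedl. A criterion for HNN extensions of finite $p$-groups to be residually $p$. arXiv:0906.1164.

\bibitem{BS} R. Basu and A. Sly. Lipschitz embeddings of random sequences. arXiv:1204.2931.

\bibitem{Chatzidakis} Z. Chatzidakis. Some remarks on profinite HNN extensions. Israel J. Math. \textbf{85} (1994), 11--18.

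\bibitem{CW} L. Chen and J. Wu. Supersolvable closures of finitely generated subgroups of the free group. arXiv:2209.08720.

\bibitem{EG} M. Etedadialiabadi and S. Gao. Extension properties for partial permutations. arXiv:2610.04870.

\bibitem{Friedman} J. Friedman. Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture. Mem. Amer. Math. Soc. \textbf{233} (2015), no. 1100.

\bibitem{Gacs} P. G\'acs. Compatible sequences and a slow Winkler percolation. Combin. Probab. Comput. \textbf{13} (2004), 815--856.

\bibitem{Hall} M. Hall. Coset representations in free groups. Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem{Higman} G. Higman. Amalgams of $p$-groups. J. Algebra \textbf{1} (1964), 301--305.

\bibitem{HPSW} J. Huang, M. Pawliuk, M. Sabok and D. Wise. The Hrushovski property for hypertournaments and profinite topologies. arXiv:1809.06435.

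\bibitem{MSW} S. Margolis, M. Sapir and P. Weil. Closed subgroups in pro-$\mathbf V$ topologies and the extension problem for inverse automata. Internat. J. Algebra Comput. \textbf{11} (2001), 405--445.

\bibitem{MST} C. Marion, P. V. Silva and G. Tracey. The pro-supersolvable topology on a free group: deciding denseness. arXiv:2304.10501.

\bibitem{MTV} V. Metaftsis, D. Tsipa and D. Vardakostas. On residual nilpotency and residual $p$-finiteness of graphs of groups with finite abelian vertex groups. arXiv:2612.03949.

\bibitem{MVW} A. Miasnikov, E. Ventura and P. Weil. Algebraic extensions in free groups. arXiv:math/0610880.

\bibitem{RZ} L. Ribes and P. Zalesskii. The pro-$p$ topology of a free group and algorithmic problems in semigroups. Internat. J. Algebra Comput. \textbf{4} (1994), 359--374.

\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, Berlin, 1980.

\bibitem{Wilkes} G. Wilkes. A criterion for residual $p$-finiteness of arbitrary graphs of finite $p$-groups. arXiv:1810.13222.

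\end{thebibliography}
\end{document}
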